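\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{Shrinking the Simplex and\\ Infinite Menus for Uniformly Valued Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller offers $m$ goods to one additive buyer. The values are independent, and the value of good $j$ is uniform on $[0,b_j]$. Posting a price for each bundle is known to maximize revenue when $m=2$. By the recent proof of the Straight-Jacket Auction conjecture, it also does so when all the $b_j$ are equal. We show that this fails for general intervals.

First, we bound the size of the largest simplex whose subsets all have volume at most a weighted sum of their coordinate projections. With unequal weights, this size need not be a supermodular function of the set of coordinates.

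Second, we show that for all $b_1,\ldots,b_m$ the optimal revenue is certified by fractional colorings of the box of values.

Finally, we prove that an optimal finite menu forces supermodularity on suitable sets of goods. This gives explicit intervals, and an open set around them, for which every optimal mechanism offers infinitely many lotteries.
\end{abstract}

\section{Introduction}

The best way to sell one good to one buyer is to post a price. With several goods this is no longer so, even if the buyer's values are additive and independent. The seller may have to offer lotteries \cite{ManelliV06,Pavlov11}, and for two goods with suitable Beta distributions she needs infinitely many of them \cite{DDT17}.

The standard example in which these complications have not appeared is that of values uniform on intervals $[0,b_j]$. For two goods, bundle prices are optimal for all $b_1,b_2$; indeed, a menu of bounded size is optimal for the uniform distribution on any rectangle \cite{TSN19}. For equal intervals, bundle prices were proved optimal for three goods by Manelli and Vincent \cite{ManelliV06}, and for up to six goods by Giannakopoulos and Koutsoupias \cite{GK18}, who conjectured the same for any number. Basford and Condorelli \cite{BC26} have just proved this conjecture. These results leave open whether bundle prices, or at least finite menus, are optimal for arbitrary $m$ and $b_1,\ldots,b_m$. We answer both questions in the negative. Our example uses three interval lengths and a very large number of goods, which we have not tried to minimize.

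A related picture appears in a different subject. Mirzakhani and Vondr\'ak \cite{MV16} bound the boundary of a Sperner-admissible partition of the simplex by pushing the $i$-th part along the $i$-th axis. The parts then fit in a smaller simplex, and the bound is the difference of the two volumes. The seller's problem has a similar geometry. Its dual, found in \cite{GK18}, colors the buyer's types by goods and pushes color $j$ along the $j$-th axis onto a facet of limited capacity. The discount on a bundle turns out to be the size of the largest simplex that can be cleared in this way. We bound the discounts by fitting the slices of a simplex into a smaller simplex and charging the difference to a new color. Later we show that the cells of an optimal mechanism are rigid, by pushing a small patch into a cell along the coordinate axes.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:sja} recalls the case of equal intervals. Our results are in Sections~\ref{sec:shrink}--\ref{sec:main}.

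\section{Preliminaries}
\label{sec:prelim}

For a vector $y$ and a set $T$ of coordinates, we write $y(T)=\sum_{j\in T}y_j$. The Lebesgue measure of $A\subseteq\RR^J$ is $|A|$; the space $\RR^\emptyset$ is a point of measure $1$. The map $\pi_j$ deletes coordinate $j$.

\subsection{Mechanisms}

The buyer's values $x_j$ are independent and uniform on $[0,b_j]$, $j\in[m]$. A mechanism is a menu of pairs $(q,p)$, including $(0,0)$. Here $q\in[0,1]^m$ lists the probabilities of receiving the goods, and $p$ is a price. The buyer picks an entry maximizing $q\cdot x-p$, and we call this maximum the \emph{utility}. We work with
$$ y_j=b_j-x_j,\qquad k_j=\frac{b_j}{m+1},\qquad Q_J=\prod_{j\in J}[0,b_j],\qquad Q=Q_{[m]}. $$

Call $u:Q_J\to\RR$ \emph{admissible} if it is nonnegative and convex, and for each $j$ the function $u$ is nonincreasing and $u+y_j$ is nondecreasing in $y_j$. The utilities of mechanisms are exactly the admissible functions on $Q$, and the payment of almost every type is $x\cdot\nabla_xu-u$ \cite{Rochet85}. Integrating by parts, the expected revenue is $\frac{m+1}{|Q|}R_{[m]}(u)$, where
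$$ R_J(u)=\sum_{j\in J}k_j\int_{Q_{J\setminus j}}u|_{y_j=0}-\int_{Q_J}u. $$
An optimal mechanism exists by the Arzel\`a--Ascoli theorem, since we may assume $\min u=0$. If the menu is finite, then $u$ is \emph{piecewise affine}, meaning a maximum of finitely many affine functions.

\subsection{Deficiency and thresholds}

Following \cite{GK18}, the \emph{deficiency} of a compact set $A\subseteq\RR_+^J$ is
$$ \delta_J(A)=|A|-\sum_{j\in J}k_j|\pi_jA|. $$
Let $S_J(L)=\{y\in\RR^J_+:y(J)\le L\}$. We define the \emph{threshold} of $J\neq\emptyset$ by
$$ \tau_J=\sup\{L:\ \delta_J(A)\le0\text{ for all compact }A\subseteq S_J(L)\}, $$
and set $\tau_\emptyset=0$. Thresholds are finite, since large cubes have positive deficiency, and $\tau_{\{j\}}=k_j$. As a function of the weights $k_j>0$, each $\tau_J$ is nondecreasing and homogeneous of degree one, and hence continuous.

We say that $\tau$ is \emph{supermodular on} $J$ if $\tau_S+\tau_T\le\tau_{S\cup T}+\tau_{S\cap T}$ for all $S,T\subseteq J$. It suffices to check this when $|S\setminus T|=|T\setminus S|=1$.

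\subsection{Polymatroids}

Define
$$ \Lambda_J=\{y\in\RR_+^J:\ y(J\setminus T)\le\tau_J-\tau_T\text{ for all }T\subsetneq J\}. $$
Proposition~\ref{prop:shrink} will show that $\tau$ is strictly increasing, so $\Lambda_J$ has nonempty interior. If $\tau$ is supermodular on $J$, then $\Lambda_J$ is the polymatroid with rank function $X\mapsto\tau_J-\tau_{J\setminus X}$. In this case we have the following standard facts \cite{Fujishige05}.
\begin{itemize}
\item[(P1)] For $T\subsetneq J$, the face $y(J\setminus T)=\tau_J-\tau_T$ of $\Lambda_J$ is a product $P_{J,T}\times\Lambda_T$, where $P_{J,T}\subseteq\RR^{J\setminus T}$ is a nonempty polytope.
\item[(P2)] If $\nu\ge0$ is nonzero and has \emph{zero set} $T=\{j:\nu_j=0\}$, then every maximizer of $\nu\cdot y$ on $\Lambda_J$ lies in that face.
\item[(P3)] Every nonzero vertex of $\Lambda_J$ has $y_j=\tau_J-\tau_{J\setminus j}$ for some $j$.
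\item[(P4)] If $\tau_T+\tau_{J\setminus T}<\tau_J$ whenever $\emptyset\ne T\subsetneq J$, then $P_J:=P_{J,\emptyset}$ is a facet.
\end{itemize}

\section{The Straight-Jacket Auction}
\label{sec:sja}

Suppose that all $b_j=1$. The Straight-Jacket Auction \cite{GK18} charges $p_r$ for any $r$ goods. The prices are chosen successively so that, with probability $1-\frac r{m+1}$, no nonempty subset of $r$ given goods is worth its price. Joswig, Klimm and Spitz \cite{JKS22} studied the resulting polytopes and computed the prices for $m\le12$. The theorem of \cite{BC26} states that this auction is optimal among all mechanisms, for every $m$. Our proofs do not use it.

A first-order condition for optimal bundle prices is that the set of types buying any given nonempty bundle has zero deficiency in the coordinates of that bundle \cite{ManelliV06,GK18}. For two goods with weights $k_1=k_2=1$, the relevant set is the pentagon
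$$ D=\{y\in[0,1+\sqrt2]^2:\ y_1+y_2\le2+\sqrt2\}. $$
Its area is $2+2\sqrt2$, which is also the total length of its two projections. We use $D$ in the next section.

\section{The Simplex Shrinking Lemma}
\label{sec:shrink}

Our first result says how much a threshold must grow when a good is added. In this section the weights $k_j$ are arbitrary positive numbers.

\begin{proposition}[Simplex Shrinking Lemma]
\label{prop:shrink}
If $I\ne\emptyset$ and $j\notin I$, then
$$ \tau_{I\cup j}>\tau_I+k_j\qquad\text{and}\qquad\sqrt{2\tau_{I\cup j}}\ge\sqrt{2\tau_I}+\sqrt{k_j}. $$
\end{proposition}

\begin{proof}
By induction we may assume $\tau_I>0$. If $A\subseteq S_I(L)$ is compact and $0<c<\tau_I/L$, then $cA$ fits in a simplex of size less than $\tau_I$. Hence $c|A|\le\sum_{i\in I}k_i|\pi_iA|$. Letting $c$ tend to $\tau_I/L$, we get
\begin{equation}
\label{eq:dilate}
\delta_I(A)\le\Bigl(1-\frac{\tau_I}{L}\Bigr)|A|.
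\end{equation}

Now let $A\subseteq S_{I\cup j}(\tau_I+\alpha)$ be compact, and let $A_s\subseteq S_I(\tau_I+\alpha-s)$ be its slice at $y_j=s$. By Fubini's theorem,
$$ \delta_{I\cup j}(A)=\int\delta_I(A_s)\,ds-k_j|\pi_jA|. $$
Slices with $s>\alpha$ have nonpositive deficiency. For the others we use \eqref{eq:dilate} and $|A_s|\le|\pi_jA|$. Since $v/(\tau_I+v)$ is concave in $v$,
$$ \int\delta_I(A_s)\,ds\le|\pi_jA|\int_0^\alpha\frac{v}{\tau_I+v}\,dv\le|\pi_jA|\,\frac{\alpha^2}{2\tau_I+\alpha}. $$
The last fraction equals $k_j$ for $\alpha=k_j/2+\sqrt{k_j^2/4+2k_j\tau_I}$. Therefore $\tau_{I\cup j}\ge\tau_I+\alpha$ for this $\alpha$. Both claims follow, because $\alpha>k_j$ and $\alpha\ge k_j/2+\sqrt{2k_j\tau_I}$.
\end{proof}

We record one consequence. If $\tau$ is supermodular on $J$, then
\begin{equation}
\label{eq:superadd}
\tau_{S\cup T}>\tau_S+\tau_T\qquad\text{for disjoint nonempty }S,T\subseteq J.
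\end{equation}
Indeed, for $i\in S$ and $j\in T$, the difference of the two sides is at least $\tau_{\{i,j\}}-\tau_{\{i\}}-\tau_{\{j\}}>0$. In particular, (P4) applies.

\paragraph{Two large goods and many small ones.}
The following calculation suggests where supermodularity should fail. One good of weight $r^2$ has $\sqrt{2\tau}=\sqrt2\,r$. For two such goods, the pentagon $D$ gives $\sqrt{2\tau}<2.62\,r$, which is less than twice as much. If adding $n$ goods of weight $1$ raises each square root by about $n$, then squaring multiplies this shortfall by $n$. We now make this precise.

\begin{proposition}
\label{prop:fail}
Let $r=2^{17}$ and $n=16r$. Let $B$ be a set of $n$ goods of weight $1$, and let goods $1,2\notin B$ have weight $r^2$. Then $\tau_{B\cup\{1,2\}}<175r^2$ and
$$ \tau_{B\cup\{1\}}+\tau_{B\cup\{2\}}>\tau_{B\cup\{1,2\}}+\tau_B. $$
\end{proposition}

\begin{proof}
Start from a large good and apply Proposition~\ref{prop:shrink} $n$ times. This gives
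$$ \tau_{B\cup\{1\}}+\tau_{B\cup\{2\}}\ge(16+\sqrt2)^2r^2>303.2\,r^2. $$

For the upper bounds, write $h(A)=\sum_jk_j|\pi_jA|/|A|$. A set has positive deficiency if $h(A)<1$, and $h(A\times A')=h(A)+h(A')$. For $0<a\le1.17n$, let
$$ C_a=\{y\in[0,a]^B:\ y(B)\le na/2+0.4r^2\}. $$
Hoeffding's inequality \cite{Hoeffding63} says that a sum of $n$ independent variables in $[0,a]$ exceeds its mean by $s$ with probability at most $\exp(-2s^2/(na^2))$. For $s=0.4r^2$ we have
$$ \frac{2s^2}{na^2}\ge\frac{0.32\,r}{1.17^2\cdot16^3}>7. $$
Thus $|C_a|>0.999\,a^n$, and so $h(C_a)<n/(0.999\,a)$.

For $a=1.002n$ we obtain $h(C_a)<1$. Hence
$$ \tau_B\le(128.256+0.4)\,r^2. $$
For $a=1.17n$ we obtain $h(C_a)<0.856<6/7$. Since $h(7r^2D)=1/7$, the set $7r^2D\times C_a$ has positive deficiency. Hence
$$ \tau_{B\cup\{1,2\}}\le\bigl(7(2+\sqrt2)+149.76+0.4\bigr)r^2<174.1\,r^2. $$
The two upper bounds add up to less than $302.8\,r^2$.
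\end{proof}

\section{Optimal mechanisms and fractional colorings}
\label{sec:color}

From now on $k_j=b_j/(m+1)$. To relate thresholds to prices, we need to perturb a utility function without preserving convexity. We therefore use a form of the relaxation of \cite{GK18}. For bounded measurable functions $\phi_j$ on $Q_{J\setminus j}$, $j\in J$, put
$$ u^\phi(y)=\max\Bigl\{0,\ \max_{j\in J}\bigl(\phi_j(\pi_jy)-y_j\bigr)\Bigr\},\qquad
F_J(\phi)=\sum_{j\in J}k_j\int_{Q_{J\setminus j}}\phi_j-\int_{Q_J}u^\phi. $$
The \emph{traces} of an admissible $u$ are the functions $\phi_j=u|_{y_j=0}$. They satisfy $u\ge u^\phi$, so $R_J(u)\le F_J(\phi)$.

\begin{definition}
An admissible function $u$ on $Q_J$ is \emph{extremal} if $R_J(u)=\sup F_J$.
\end{definition}

If $u$ is extremal, then its traces $\phi$ maximize $F_J$, and $u=u^\phi$ everywhere by continuity.

\begin{proposition}
\label{prop:extremal}
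For all $b_1,\ldots,b_m$, the utility of every optimal mechanism is extremal.
\end{proposition}

The corresponding statement can fail for intervals that do not start at zero \cite{G14}. We construct a fractional coloring by an iteration of Sinkhorn type. Convexity is maintained by Pr\'ekopa's theorem, which says that marginals of log-concave functions are log-concave \cite{Prekopa73}. We take this combination from the proof of Caffarelli's contraction theorem by Fathi, Gozlan and Prod'homme \cite{FGP20}.

\begin{proof}
Fix $\epsilon>0$. Starting from $Z^{(0)}=1$, define on $Q$
\begin{align*}
\phi_j^{(i)}&=\epsilon\log k_j-\epsilon\log\int_0^{b_j}\frac{e^{-y_j/\epsilon}}{Z^{(i)}(y)}\,dy_j,\\
Z^{(i+1)}&=1+\sum_{j=1}^me^{(\phi^{(i)}_j-y_j)/\epsilon}.
\end{align*}

We claim that each $\epsilon\log Z^{(i)}$ is admissible. Suppose this holds for $i$. Then the integrand is log-concave, so $\phi^{(i)}_j$ is convex by Pr\'ekopa's theorem. It also inherits both monotonicity conditions in the coordinates other than $j$. Thus $0$ and all the functions $\phi_j^{(i)}-y_j$ are convex and satisfy these conditions in every coordinate. The same then holds for $\epsilon\log Z^{(i+1)}$, which is nonnegative.

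The update is monotone and $Z^{(1)}\ge Z^{(0)}$, so the sequence increases. It is bounded by $\bar Z=(m+1)\exp(\sum_l(b_l-y_l)/\epsilon)$. Indeed, $e^{-y_j/\epsilon}/\bar Z$ does not depend on $y_j$. So $Z^{(i)}\le\bar Z$ implies
$$ Z^{(i+1)}\le1+\sum_j\frac{k_j}{b_j}\bar Z=1+\frac m{m+1}\bar Z\le\bar Z. $$

Let $Z$ and $\phi_j$ be the limits. Then $w=\epsilon\log Z$ is admissible. The functions $g_0=1/Z$ and $g_j=e^{(\phi_j-y_j)/\epsilon}/Z$ form a fractional coloring of $Q$ with
$$ \sum_{j=0}^mg_j=1,\qquad\int_0^{b_j}g_j\,dy_j=k_j\quad(j\ge1). $$
For every $\psi$ we have $\sum_{j\ge1}g_j(\psi_j-y_j)\le u^\psi$, and therefore
$$ F_{[m]}(\psi)=\int_Q\Bigl(\sum_{j\ge1}g_j\psi_j-u^\psi\Bigr)\le\int_Q\sum_{j\ge1}g_jy_j. $$
On the other hand, $w|_{y_j=0}\ge\phi_j$, and
$$ \sum_{j\ge1}g_j(\phi_j-y_j)-w=\epsilon\sum_{j\ge0}g_j\log g_j\ge-\epsilon\log(m+1). $$
Consequently
$$ R_{[m]}(w)\ge\int_Q\Bigl(\sum_{j\ge1}g_j\phi_j-w\Bigr)\ge\sup F_{[m]}-\epsilon|Q|\log(m+1). $$
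Letting $\epsilon\to0$ completes the proof.
\end{proof}

Next we derive first-order conditions. A \emph{piece} of a piecewise affine function $u$ on $Q_J$ is an affine function $\ell$ whose \emph{cell} $\{y\in Q_J:u(y)=\ell(y)\}$ has nonempty interior. The cells are polytopes, and $u$ is the maximum of its pieces.

\begin{lemma}
\label{lem:first}
Let $u$ be extremal on $Q_J$.
\begin{itemize}
\item[(a)] For every compact $A\subseteq Q_J$, we have $|A\cap\{u>0\}|\le\sum_{j\in J}k_j|\pi_jA|$.
\item[(b)] Suppose that $u$ is piecewise affine. Let $\ell=c-q\cdot y$ be a nonzero piece with cell $C$, and let $I=\{j:q_j=1\}$. Then $I\ne\emptyset$, and the slice $C_z\subseteq Q_I$ has $\delta_I(C_z)=0$ for almost every $z\in Q_{J\setminus I}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi$ be the traces of $u$.

(a) Lower each $\phi_j$ by $\eta>0$ on $\pi_jA$. This does not increase $u^\phi$ anywhere, and it lowers $u^\phi$ by $\min(u,\eta)$ on $A$. Since $\phi$ maximizes $F_J$, we get $\int_A\min(u,\eta)\le\eta\sum_jk_j|\pi_jA|$. Divide by $\eta$ and let $\eta\to0$.

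(b) At an interior point of $C$ we have $u>0$, and $\phi_i-y_i<u$ for all $i\notin I$. Since $u=u^\phi$, the set $I$ is nonempty. Decreasing a coordinate $j\in I$ raises $\ell$ at rate $1$ and $u$ at rate at most $1$, so it keeps us in $C$. Hence $\phi_j-y_j=\ell$ on every line in direction $j\in I$ that meets $C$.

Fix a closed box $Z\subseteq Q_{J\setminus I}$ and put $A=C\cap(Q_I\times Z)$. For each $j\in I$, add $\eta$ to $\phi_j$ on $\pi_jA$. This changes $u^\phi$ by at most $|\eta|$ at every point.

If $\eta>0$, then $u^\phi$ rises by $\eta$ on $A$. At a point outside $A$, any modified term equals $\ell+\eta$, and $\ell<u$ there; so $u^\phi$ is unchanged at that point once $\eta$ is small. If $\eta<0$, then $u^\phi$ does not rise anywhere. At each point of $A$ interior to $C$, it falls by $|\eta|$ once $|\eta|$ is small. By dominated convergence and the maximality of $\phi$, the two cases give the two inequalities in
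$$ \int_Z\delta_I(C_z)\,dz=|A|-\sum_{j\in I}k_j|\pi_jA|=0. $$
The claim follows because $Z$ was arbitrary.
\end{proof}

\section{Uniform values with no optimal finite menu}
\label{sec:main}

We can now state the main result.

\begin{theorem}
\label{thm:main}
Let $m\ge2^{42}$, and let the values of $m$ goods be independent. Suppose that $2^{21}$ of them are uniform on $[0,1]$, two are uniform on $[0,2^{34}]$, and the rest are uniform on $[0,2^{36}(m+1)]$. Then no mechanism with a finite menu maximizes expected revenue. In particular, no deterministic mechanism does. The same holds for all $(b_1,\ldots,b_m)$ sufficiently close to these endpoints.
\end{theorem}

The goods of the third kind serve only to make $m$ large. We look at types who have value zero for them, and the following definition lets us do so.

\begin{definition}
A nonempty set $G\subseteq[m]$ is \emph{isolated} if $k_i>\sum_{j\in G}b_j$ for all $i\notin G$, and $b_j>\tau_G$ for all $j\in G$.
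\end{definition}

\begin{proposition}
\label{prop:super}
If some optimal mechanism has a finite menu, then $\tau$ is supermodular on every isolated set.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply all values by $m+1$, so that the weights become $1$, $2^{34}$ and $2^{36}(m+1)$. Let $G$ consist of the goods of the first two kinds. These are the goods of Proposition~\ref{prop:fail}, so $\tau$ is not supermodular on $G$. Moreover,
$$ \sum_{j\in G}b_j=(2^{21}+2^{35})(m+1)<2^{36}(m+1),\qquad\tau_G<175\cdot2^{34}<m+1. $$
Hence $G$ is isolated, and Proposition~\ref{prop:super} excludes a finite menu. All these inequalities are strict and thresholds are continuous, so the argument also applies to nearby endpoints.
\end{proof}

It remains to prove Proposition~\ref{prop:super}. For a function $u$ on $Q$, let $u_J$ be its restriction to the face where $y_i=b_i$ (that is, $x_i=0$) for all $i\notin J$. We call this the \emph{$J$-face}. Our first lemma identifies the thresholds with utilities.

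\begin{lemma}
\label{lem:face}
Let $u$ be the utility of an optimal mechanism, and let $G$ be isolated. For every nonempty $J\subseteq G$, the function $u_J$ is extremal and $u_J(0)=\tau_J$. Moreover,
\begin{equation}
\label{eq:bundles}
u_J(y)\ge\tau_T-y(T)\qquad\text{for all }T\subseteq J.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:extremal}, $u$ is extremal. Let $\phi$ be its traces.

We first show that $u_J$ is extremal whenever $\phi_i-y_i<0$ on the $J$-face for all $i\notin J$. Otherwise, choose $\psi$ with $F_J(\psi)>R_J(u_J)$. By continuity, the face has a neighborhood $Q_J\times Z$ on which these strict inequalities persist and $F_J(\psi)>R_J(u(\cdot,z))$ for all $z\in Z$. On this neighborhood, replace $\phi_j$ by $\psi_j$ for $j\in J$. This raises $F_{[m]}$ by $\int_Z(F_J(\psi)-R_J(u(\cdot,z)))\,dz>0$, a contradiction.

Next let $i\notin G$. By Lemma~\ref{lem:first}(a) with $A=Q$, the closed set $\{u=0\}$ has measure at least $|Q|/(m+1)$. So it contains a type with $x_i\ge k_i$. By monotonicity it contains the type with $x_i=k_i$ and all other values zero. Since $u$ is $1$-Lipschitz in each coordinate, on the $G$-face we get
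$$ \phi_i-y_i\le\Bigl(b_i-k_i+\sum_{j\in G}b_j\Bigr)-b_i<0. $$
Thus $u_G$ is extremal.

Whenever $J\subseteq G$ and $u_J$ is extremal, we have $u_J(0)\le\tau_J$. If not, then since $\tau_J\le\tau_G$, we can choose $L>\tau_J$ smaller than $u_J(0)$ and than all $b_j$, $j\in G$. Then $S_J(L)\subseteq Q_J$, and $u_J\ge u_J(0)-L>0$ on $S_J(L)$. But $S_J(L)$ has a subset of positive deficiency, contradicting Lemma~\ref{lem:first}(a).

In particular, $u\le\tau_G$ on the $G$-face. So for $J\subseteq G$ and $i\in G\setminus J$, we have $\phi_i-y_i\le\tau_G-b_i<0$ on the $J$-face. Therefore $u_J$ is extremal and $u_J(0)\le\tau_J$.

Suppose that $u_J(0)<L<\tau_J$, and consider the admissible function $w=\max\{u_J,L-y(J)\}$. The difference $w-u_J$ is nonincreasing in each coordinate and positive near $0$. Its level sets $A_s=\{w-u_J\ge s\}$, $s>0$, lie in $S_J(L)$. By \eqref{eq:dilate},
$$ R_J(w)-R_J(u_J)=-\int_0^\infty\delta_J(A_s)\,ds>0, $$
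which contradicts extremality. Hence $u_J(0)=\tau_J$. Finally, admissibility gives $u_J(y)\ge u_T(0)-y(T)$ for nonempty $T\subseteq J$, and also $u_J\ge0$. This is \eqref{eq:bundles}.
\end{proof}

\paragraph{Rigidity of the cells.}
With a finite menu, the slices of a cell are polytopes whose facets move at constant speeds. By Lemma~\ref{lem:first}(b), their deficiency must stay zero. The next two lemmas rule out the motions that could start from $\Lambda_T$.

Call a nonempty set $T$ \emph{balanced} if $\tau$ is supermodular on $T$ and $\delta_S(\Lambda_S)=0$ for all nonempty $S\subseteq T$. A \emph{deformation} of $\Lambda_T$ is a family
$$ K(t)=\{y\in\RR_+^T:\ \nu_l\cdot y\le h_l+c_lt\text{ for all }l\},\qquad t\ge0, $$
given by finitely many nonzero vectors $\nu_l\ge0$, with $K(0)=\Lambda_T$.

\begin{lemma}
\label{lem:variation}
Let $T$ be balanced, and let $K(t)$ be a deformation of $\Lambda_T$. Suppose that, up to scaling, $y(T)\le\tau_T+ct$ is the only defining inequality that is tight on all of $P_T$ at $t=0$. If $c>0$, then $\delta_T(K(t))>0$ for all small $t>0$.
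\end{lemma}

\begin{proof}
We use the first variation of the volume of a polytope. Each facet contributes its area times the least outward speed among the inequalities defining it. All other effects are $o(t)$.

Apart from the coordinate hyperplanes, the facets of $\Lambda_T$ have the form $P_{T,S}\times\Lambda_S$. For such a facet, scale its defining inequalities to have left side $y(T\setminus S)$, and let $c_S$ be the least coefficient of $t$ among them. Let $a_S>0$ be the volume of the projection of $P_{T,S}$ along any one coordinate. Then
$$ |K(t)|=|\Lambda_T|+t\sum_Sc_Sa_S|\Lambda_S|+o(t). $$

The projection $\pi_jK(t)$ is the section of $K(t)$ at $y_j=0$. In the section of $\Lambda_T$, the inequality for a set $S\not\ni j$ is either trivial or implied by the one for $S\cup j$. So the non-coordinate facets of $\pi_j\Lambda_T$ are the sets $P_{T,S}\times\pi_j\Lambda_S$, where $S$ is as above and $j\in S$. Since all $\nu_l\ge0$, an inequality is tight on such a facet exactly when it is tight on $P_{T,S}\times\Lambda_S$. Hence
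$$ |\pi_jK(t)|=|\pi_j\Lambda_T|+t\sum_{S\ni j}c_Sa_S|\pi_j\Lambda_S|+o(t). $$
Combining these expansions,
$$ \delta_T(K(t))=\delta_T(\Lambda_T)+t\sum_Sc_Sa_S\,\delta_S(\Lambda_S)+o(t). $$
Since $T$ is balanced, only $S=\emptyset$ contributes. This term is present by (P4) and \eqref{eq:superadd}, and $\delta_\emptyset(\Lambda_\emptyset)=1$. Thus $\delta_T(K(t))=ca_\emptyset t+o(t)$.
\end{proof}

\begin{lemma}
\label{lem:rigid}
Let $I$ be balanced, and let $K(t)$ be a deformation of $\Lambda_I$ with $K(t)\subsetneq\Lambda_I$ for all small $t>0$. Then $\delta_I(K(t))<0$ for all small $t>0$.
\end{lemma}

\begin{proof}
We attach a small patch to $K(t)$ that increases its deficiency and stays inside $S_I(\tau_I)$. This suffices, since compact subsets of $S_I(\tau_I)$ have nonpositive deficiency by \eqref{eq:dilate}.

For small $t>0$, the same inequalities define the facets of $K(t)$, and the vertices are affine functions of $t$. Call a facet inequality \emph{moving} if $c_l\ne0$. The other facet inequalities are valid on $\Lambda_I$. So $K(t)$ is described by the inequalities of $\Lambda_I$ together with the moving ones, and there is at least one moving inequality. We use this description below.

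Choose a moving inequality, with empty zero set if possible, and let $T\subsetneq I$ be its zero set. Let $p(t)$ be the average of the vertices of its facet. This point is affine in $t$ and lies in the relative interior of the facet for small $t>0$. The point $p(0)$ maximizes the left side of the inequality on $\Lambda_I$. By (P2),
$$ \sum_{i\in I\setminus T}p_i(t)=\tau_I-\tau_T-ct $$
for some $c\ge0$. In fact $c>0$. Otherwise the valid inequality $y(I\setminus T)\le\tau_I-\tau_T$ would be tight at $p(t)$, and hence on the whole facet, which therefore could not move.

Write $v(t)$ for the restriction of $p(t)$ to $I\setminus T$, and consider the section
$$ X(t)=\{z\in\RR_+^T:\ (v(t),z)\in K(t)\}. $$
We claim that $\delta_T(X(t))>0$ for small $t>0$. If $T=\emptyset$, then $X(t)$ is a point and has deficiency $1$. Suppose that $T\ne\emptyset$. The inequalities not involving $T$ hold automatically, since $p(t)\in K(t)$. By (P1), the others make $X(t)$ a deformation of $\Lambda_T$.

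Take one of them that is tight on $\{v(0)\}\times P_T$ at $t=0$, and let $T'$ be its zero set in $I$. Since $P_T$ is a facet of $\Lambda_T$, the coefficients on $T$ are equal and positive. So $T'\cap T=\emptyset$. A point $y\in\{v(0)\}\times P_T$ has $y(I)=\tau_I$ and $y(T)=\tau_T$, and (P2) gives $y(T')=\tau_{T'}$. Since $y\in\Lambda_I$, we also have $y(T\cup T')\ge\tau_{T\cup T'}$. By \eqref{eq:superadd}, this forces $T'=\emptyset$. By our choice, no moving inequality has empty zero set. The inequality is therefore $y(I)\le\tau_I$, which reads $z(T)\le\tau_T+ct$. Lemma~\ref{lem:variation} now proves the claim.

Fix a small $t>0$. Let $X=(1-\eta)X(t)$, where $\eta>0$ is so small that $\delta_T(X)>0$. On $\{v(t)\}\times X$, every inequality in our description is strict, except those defining the chosen facet. For inequalities involving $T$, this holds because we have shrunk $X(t)$, which has nonempty interior. For the others, including $y_i\ge0$ with $i\notin T$, it holds because $p(t)$ is relatively interior to the facet.

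Let $W\subseteq\RR^{I\setminus T}$ be a small closed ball, very close to $v(t)$ and strictly beyond the hyperplane of the chosen facet. The patch $W\times X$ is disjoint from $K(t)$ and lies in $S_I(\tau_I)$. For any $i\notin T$, a short push in the negative $i$-th direction takes a point of the patch to that hyperplane. The strict inequalities still hold there, so the point lands in $K(t)$. Hence $\pi_i(W\times X)\subseteq\pi_iK(t)$ for $i\notin T$. For $i\in T$, the patch adds at most $|W|\,|\pi_iX|$ to the projection. Therefore
$$ 0\ge\delta_I\bigl(K(t)\cup(W\times X)\bigr)\ge\delta_I(K(t))+|W|\,\delta_T(X)>\delta_I(K(t)). $$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Let $u$ be the utility of an optimal finite menu, and let $G$ be isolated. For nonempty $J\subseteq G$, the function $u_J$ is piecewise affine and satisfies Lemma~\ref{lem:face}. By Lemma~\ref{lem:first}(a), it vanishes on a convex set of positive measure, so the zero function is one of its pieces. We prove by induction on $|J|$ that
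\begin{equation}
\label{eq:claim}
J\text{ is balanced, and }u_J(y)=\tau_J-y(J)\text{ on }\Lambda_J.
\end{equation}Note that $\Lambda_J\subseteq Q_J$, since $G$ is isolated. Also, by \eqref{eq:bundles}, the equation $u_J(y)=\tau_J-y(J)$ cannot hold outside $\Lambda_J$.

If $J=\{j\}$, then $\Lambda_J=[0,k_j]$ and $u_J(0)=k_j$. Lemma~\ref{lem:first}(a) gives $u_J(k_j)=0$, and \eqref{eq:claim} follows.

Now let $|J|\ge2$. Fix $j\in J$, and put $I=J\setminus j$ and $\alpha_j=\tau_J-\tau_I$. Write points of $Q_J$ as $(y,s)$, with $y\in Q_I$. Let $s_0$ be the least $s$ such that
$$ u_J(y,s)=\tau_I-y(I)\qquad\text{for all }y\in\Lambda_I. $$
This is well defined, since $s=b_j$ qualifies by induction. From \eqref{eq:bundles} at $y=0$ and Proposition~\ref{prop:shrink}, we get $s_0\ge\alpha_j>k_j$.

We claim that $s_0=\alpha_j$. Suppose instead that $s_0>\alpha_j$. Take an interior point $y^*$ of $\Lambda_I$, and a piece $\ell^*$ that equals $u_J$ at $(y^*,s_0-t)$ for all small $t\ge0$. It touches $u_J(\cdot,s_0)$ from below at $y^*$, so
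$$ \ell^*(y,s)=\tau_I-y(I)+q(s_0-s) $$
for some $q\ge0$. From $\ell^*(0,0)\le\tau_J$ we get $q\le\alpha_j/s_0<1$. Let $K(t)$ be the slice of the cell of $\ell^*$ at $s=s_0-t$. By Lemma~\ref{lem:first}(b),
\begin{equation}
\label{eq:zero}
\delta_I(K(t))=0\qquad\text{for almost all small }t>0.
\end{equation}
The slice is cut out by the inequalities $\ell\le\ell^*$ over all pieces $\ell$. A piece with the same slopes as $\ell^*$ on $I$ imposes no condition for small $t$, because $y^*\in K(t)$. The zero piece gives $y(I)\le\tau_I+qt$, which makes the constraints $y_i\le b_i$ redundant. So $K(t)$ is a deformation of $\Lambda_I$ for small $t$. We consider two cases.
\begin{itemize}
\item Suppose that $q=0$. Then $K(t)\subseteq\Lambda_I$ by \eqref{eq:bundles}. For $t>0$ the inclusion is strict, by the minimality of $s_0$. Lemma~\ref{lem:rigid} contradicts \eqref{eq:zero}.

\item Suppose that $q>0$. Let $\ell$ be a nonzero piece that imposes a condition and is tight on $P_I$ at $t=0$. Since $P_I$ is a facet, the slopes of $\ell$ on $I$ are all equal, and different from $-1$. By Lemma~\ref{lem:first}(b), its slope in $s$ is $-1$, and almost every nonempty slice of its cell in that direction is $[0,k_j]$. So its cell lies in $\{s\le k_j\}$. But the cell contains $P_I\times\{s_0\}$, and $s_0>k_j$. Hence there is no such $\ell$, and Lemma~\ref{lem:variation} with $c=q$ contradicts \eqref{eq:zero}.
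\end{itemize}
We have shown that, for every $j\in J$,
\begin{equation}
\label{eq:facet}
u_J(y,\alpha_j)=\tau_{J\setminus j}-y(J\setminus j)\qquad\text{for all }y\in\Lambda_{J\setminus j}.
\end{equation}

Given $i\ne j$, take $y_i=\tau_{J\setminus j}-\tau_{J\setminus\{i,j\}}$ and all other coordinates of $y$ zero. This point lies in $\Lambda_{J\setminus j}$. Comparing \eqref{eq:facet} with \eqref{eq:bundles} for $T=J\setminus i$ gives
$$ \tau_{J\setminus\{i,j\}}\ge\tau_{J\setminus i}-\alpha_j=\tau_{J\setminus i}+\tau_{J\setminus j}-\tau_J. $$
Together with the induction hypothesis, this shows that $\tau$ is supermodular on $J$.

By (P1) and (P3), every nonzero vertex of $\Lambda_J$ now lies in one of the sets $\Lambda_{J\setminus j}\times\{\alpha_j\}$. So by \eqref{eq:facet}, $u_J$ agrees with $\tau_J-y(J)$ at all vertices of $\Lambda_J$, the origin included. By convexity and \eqref{eq:bundles}, they agree on all of $\Lambda_J$. Thus $\Lambda_J$ is the cell of the piece $\tau_J-y(J)$, and Lemma~\ref{lem:first}(b) gives $\delta_J(\Lambda_J)=0$. This proves \eqref{eq:claim}, and the case $J=G$ is the proposition.
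\end{proof}

\section{Discussion and open questions}

Theorem~\ref{thm:main} shows that the theorem of \cite{BC26} does not extend to unequal intervals, even if the seller may add finitely many lotteries to her bundle prices. It also shows that the bounded menus of \cite{TSN19} have no analogue for arbitrarily many goods.

\paragraph{The number of goods.}
Two goods never require lotteries in our setting, while our example has $2^{42}$. This number comes from a crude tail bound in Proposition~\ref{prop:fail} and from the way we isolate a face. What is the smallest $m$ for which bundle prices can fail to be optimal?

\paragraph{Other open questions.}
Our proof does not describe the optimal mechanism of Theorem~\ref{thm:main}, and it does not estimate the revenue gained from lotteries. We expect the gain in this example to be very small. How large can the ratio between the optimal revenue and the best deterministic revenue be, over all $m$ and $b_1,\ldots,b_m$?

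Finally, Proposition~\ref{prop:super} concerns isolated sets, for which the relevant simplices fit inside the box. It would be interesting to remove this assumption. Is it true, for all $b_1,\ldots,b_m$, that either submodular bundle prices are optimal or no finite menu is?

\end{document}
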